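# TATE-SHAFAREVICH GROUPS AND ADELE CLASS GROUPS OF ABELIAN VARIETIES

Claude

*Autonomous unpublished manuscript*

ABSTRACT. For an abelian variety $A$ over a global field $F$ and any finite Galois extension $K/F$ with group $G$, we determine the $G$-module $\text{Ш}(A_{/K})$, if it is finite, up to cohomologically trivial modules. Its Tate cohomology is that of the adele class group of an explicit semiabelian variety, shifted by one degree. We deduce formulas for the orders of $\text{Ш}(A_{/K})^G$ and of all the groups $\hat H^n(G,\text{Ш}(A_{/K}))$, with no restriction on $A$ or $K/F$. A variant involving the compact Selmer group needs no finiteness assumption.

2020 *Mathematics Subject Classification.* 11G10, 11G40, 11R34.

## 1. Introduction

Fix a finite Galois extension $K/F$ of global fields, with group $G$, and an abelian variety $A$ over $F$, with dual $A'$. We ask how much of the $G$-module $\text{Ш}(A_{/K})$ can be read off from the points of $A$ and $A'$ over $K$ and its completions. Let $S$ consist of the primes of $F$ that are archimedean, ramified in $K$, or bad for $A$. Above each prime $v$ of $F$ choose a prime $w$ of $K$, with decomposition group $G_w$.

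For number fields and finite Tate-Shafarevich groups, González-Avilés [4] proved that
$$\#\text{Ш}(A_{/K})^G=\#\text{Ш}(A_{/F})\prod_{v\in S}\#H^1(G_w,A(K_w)),\qquad \#H^1(G,\text{Ш}(A_{/K}))=\prod_{v\in S}\#H^2(G_w,A(K_w)).$$
He assumed (A) that all Tate cohomology groups of $G$ in $A(K)$ and $A'(K)$ vanish, and (B) that the groups of real points of $A$ and $A'$ are connected.

Yu [15] gave a version of the first formula without (A) and (B). It was extended in [5] to 1-motives over global fields, with possibly infinite Tate-Shafarevich groups. Yu's formula contains the order of the image of $\text{Ш}(A_{/K})^G$ under the transgression $\operatorname{trans}:H^1(K,A)^G\to H^2(G,A(K))$, so the unknown group occurs on both sides. This factor can be handled for quadratic extensions, but it is described in [5] as difficult to compute in general. We know of no version of the second formula without (A).

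Here we compute this factor, and we determine the cohomology groups of $\text{Ш}(A_{/K})$ in every degree. For a semiabelian variety $V$ over $F$, put $C_V(K)=V(\mathbf A_K)/V(K)$, where $\mathbf A_K$ is the adele ring. Choose an exact sequence of $G$-modules
$$0\to Q\to\Lambda\to A'(K)\to0\tag{1}$$
with $\Lambda$ free of finite rank over $\mathbb Z$ and $Q$ free over $\mathbb Z[G]$. One always exists, and we may take $\Lambda=A'(K)$ if $A'(K)$ is torsion-free. The map $\Lambda\to A'(K)$ defines an extension $B$ of $A$ by the $F$-torus with character module $\Lambda$. The connecting maps of $B$ and Tate-Nakayama duality give canonical homomorphisms of finite groups (see §3)
$$\theta^n:\hat H^n(G,C_A(K))\to\hat H^{1-n}(G,A'(K))^*\qquad(n\in\mathbb Z),$$
where $^*$ denotes the dual group. Set
$$R_n=\#\operatorname{im}\theta^n,\qquad \mathcal K^n=\ker\Big(\hat H^n(G,A(K))\to\bigoplus_{v\in S}\hat H^n(G_w,A(K_w))\Big).$$
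None of these definitions involves a Tate-Shafarevich group or a Selmer group. We write $M(p)$ for the $p$-primary part of a torsion group $M$.

**Main Theorem.** *Let $A$ and $K/F$ be arbitrary.*

*(i) If $\text{Ш}(A_{/F})$ is finite, then so is $\text{Ш}(A_{/K})^G$, and*
$$\frac{\#\text{Ш}(A_{/K})^G}{\#\text{Ш}(A_{/F})}=\frac{\#\mathcal K^2}{R_1\cdot\#H^1(G,A(K))}\prod_{v\in S}\#H^1(G_w,A(K_w)).\tag{2}$$

*(ii) Suppose that $\text{Ш}(A_{/K})(p)$ is finite for every prime $p\mid\#G$. Then there is an exact sequence of $G$-modules $0\to C_B(K)\to X\to\text{Ш}(A_{/K})\to0$ with $X$ cohomologically trivial. For every $n\in\mathbb Z$,*
$$\hat H^n(G,\text{Ш}(A_{/K}))\simeq\hat H^{n+1}(G,C_B(K)),\tag{3}$$
$$\#\hat H^n(G,\text{Ш}(A_{/K}))=\frac{\#\mathcal K^{n+1}\cdot\#\mathcal K^{n+2}\cdot\#\hat H^{1-n}(G,A'(K))}{R_nR_{n+1}\cdot\#\hat H^{n+1}(G,A(K))}\prod_{v\in S}\#\hat H^{n+1}(G_w,A(K_w)).\tag{4}$$

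*(iii) Let $\mathfrak S(K)=\varprojlim_m\operatorname{Sel}_m(A'_{/K})$. With no finiteness assumption, there is a long exact sequence of finite groups*
$$\cdots\to\hat H^n(G,C_A(K))\to\hat H^{1-n}(G,\mathfrak S(K))^*\to\hat H^n(G,\text{Ш}(A_{/K}))\to\hat H^{n+1}(G,C_A(K))\to\cdots.$$

Under (A), the fractions on the right of (2) and (4) equal $1$, and (3) becomes
$$\hat H^n(G,\text{Ш}(A_{/K}))\simeq\bigoplus_{v\in S}\hat H^{n+1}(G_w,A(K_w)).$$

Part (i) assumes finiteness over $F$ only. Some such assumption is unavoidable: if the left side of (2) is read as an index, then the validity of (2) for all $K$ is equivalent to the finiteness of every $\text{Ш}(A_{/F})(p)$ (Theorem 4.4). The maps $\theta^n$ are also needed. Example 5.2 shows that the cohomology groups of the global and local points, together with the localization maps, do not determine the left side of (2).

As an application, we find that a failure of the Hasse norm principle forces either new points or nontrivial Tate-Shafarevich classes. Let $\kappa=(F^\times\cap N_{K/F}\mathbf A_K^\times)/N_{K/F}K^\times$.

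**Corollary.** *Let $p$ be a prime. Suppose that $A(K)$ and $A'(K)$ have no point of order $p$, and that $A(K)$ and $A(F)$ have the same rank $r$. Then either $\text{Ш}(A_{/K})(p)$ is infinite, or $(\#\kappa(p))^r$ divides $\#H^1(G,\text{Ш}(A_{/K}))$.*

For instance, $\#\kappa=2$ for $K=\mathbb Q(\sqrt{13},\sqrt{17})$ over $\mathbb Q$. So an elliptic curve over $\mathbb Q$ with positive rank and no rational point of order $2$ either gains rank over $K$ or has a Tate-Shafarevich class of order $2$ over $K$.

The variety $B$ is an equivariant form of the one Bloch [2] used to express the Birch and Swinnerton-Dyer conjecture through a Tamagawa number. For cyclic $G$, the map $\theta^1$ leads to a finite-level form of the height pairings of Schneider [12] and Mazur-Tate [8]. The role of such pairings in descent along $\mathbb Z_p$-extensions goes back to Perrin-Riou and Schneider. For an approach to Galois structure through Selmer complexes, see [3].

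## 2. Local and Adelic Computations

Fix a separable closure $\bar F\supset K$ of $F$. The letter $L$ denotes a finite extension of $F$ in $\bar F$, with absolute Galois group $G_L$ and primes $u$. We write $M^*=\operatorname{Hom}_{\rm cts}(M,\mathbb Q/\mathbb Z)$, where finitely generated groups and torsion groups are taken to be discrete. A *lattice* is a module that is free of finite rank over $\mathbb Z$.

A $G$-module $M$ is *cohomologically trivial* if $\hat H^n(H,M)=0$ for all subgroups $H\subset G$ and all $n\in\mathbb Z$. It suffices to check this for $n\ge1$ (see §9 of [1]). For any $G$-module $M$ we have the standard duality
$$\hat H^n(G,\operatorname{Hom}(M,\mathbb Q/\mathbb Z))\simeq\hat H^{-n-1}(G,M)^*.\tag{5}$$

**Lemma 2.1.** *(i) The groups $\hat H^n(G_w,A(K_w))$ are finite.*

*(ii) Let $v$ be non-archimedean and unramified in $K$, and let $\mathcal V$ be a semiabelian scheme over $\mathcal O_v$. Then $\mathcal V(\mathcal O_w)$ is a cohomologically trivial $G_w$-module.*

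*Proof.* (i) The norm $A(K_w)\to A(F_v)$ is induced by a smooth morphism from the Weil restriction, so its image is open. Since $A(F_v)$ is compact, the case $n=0$ follows. In general, dimension shifting gives a $G_w$-lattice $I$ with $\hat H^n(G_w,A(K_w))\simeq\hat H^0(G_w,I\otimes A(K_w))$. The module $I\otimes A(K_w)$ is the group of $K_w$-points of a twist of a power of $A$, so the case $n=0$ applies.

(ii) The module is complete for its congruence filtration. The first graded piece is the group of points over the residue field $k_w$. It is cohomologically trivial by Lang's theorem and the Herbrand quotient. The other pieces are sums of copies of $k_w$, which is an induced module. □

For a semiabelian variety $V$ over $F$, the group $V(\mathbf A_L)$ is the restricted product of the $V(L_u)$ with respect to the integral points of a model. Set
$$C_V(L)=V(\mathbf A_L)/V(L),\qquad V(\bar{\mathbf A})=\varinjlim_LV(\mathbf A_L),\qquad\bar C_V=\varinjlim_LC_V(L).$$
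For $V=\mathbb G_m$ we write simply $C_L$ and $\bar C$. There is an exact sequence of discrete $G_F$-modules
$$0\to V(\bar F)\to V(\bar{\mathbf A})\to\bar C_V\to0.\tag{6}$$

**Proposition 2.2.** *For every $n\in\mathbb Z$,*
$$\hat H^n(G,V(\mathbf A_K))=\bigoplus_v\hat H^n(G_w,V(K_w)).$$
*If $V=A$, the summands with $v\notin S$ vanish. Moreover $V(\bar{\mathbf A})^{G_L}=V(\mathbf A_L)$, and $H^q(L,V(\bar{\mathbf A}))=\bigoplus_uH^q(L_u,V)$ for $q\ge1$.*

*Proof.* Tate cohomology commutes with products and filtered direct limits. So the first formula follows from Shapiro's lemma and Lemma 2.1(ii). If $v\notin S$, then $A(K_w)$ is the group of integral points of an abelian scheme, and the same lemma gives the vanishing. The assertion on invariants is checked prime by prime. For the last one, apply the first formula to the finite Galois extensions of $L$ and pass to the limit. Their completions exhaust a separable closure of $L_u$, by Krasner's lemma. □

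The cohomology sequence of $0\to A(K)\to A(\mathbf A_K)\to C_A(K)\to0$ now gives exact sequences
$$0\to\mathcal K^n\to\hat H^n(G,A(K))\to\bigoplus_{v\in S}\hat H^n(G_w,A(K_w))\to\hat H^n(G,C_A(K))\to\mathcal K^{n+1}\to0.\tag{7}$$
All terms are finite, by Lemma 2.1(i) and the Mordell-Weil theorem. Thus
$$\#\hat H^n(G,C_A(K))=\frac{\#\mathcal K^n\cdot\#\mathcal K^{n+1}}{\#\hat H^n(G,A(K))}\prod_{v\in S}\#\hat H^n(G_w,A(K_w)).\tag{8}$$

**Lemma 2.3.** *Let $V$ be an extension of $A$ by a torus $T$ with character module $\Lambda$. If $L$ splits $T$, then*
$$0\to\operatorname{Hom}(\Lambda,C_L)\to C_V(L)\to C_A(L)\to0$$
*is exact. Hence so is $0\to\operatorname{Hom}(\Lambda,\bar C)\to\bar C_V\to\bar C_A\to0$.*

*Proof.* A torsor under a split torus over a local ring is trivial. So $0\to T\to V\to A\to0$ is exact on $L$-points, on $L_u$-points, and on $\mathcal O_u$-points for almost all $u$. It is therefore exact on $\mathbf A_L$-points. Apply the snake lemma, noting that $A(L)\to A(\mathbf A_L)$ is injective. □

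By the Barsotti-Weil formula, a point $b\in A'(L)$ corresponds to an extension $0\to\mathbb G_m\to B_b\to A\to0$ over $L$, and similarly over $L_u$. We write $\partial_b$ for all the connecting maps that $B_b$ induces. Tate's local duality pairing is
$$H^1(L_u,A)\times A'(L_u)\to\mathbb Q/\mathbb Z,\qquad(\xi,b)\mapsto\operatorname{inv}_u(\partial_b\xi).\tag{9}$$
See Corollary I.3.4, Remark I.3.7 and Theorem III.7.8 of [9].

## 3. Global Computations

Let $\mathfrak S(L)=\varprojlim_m\operatorname{Sel}_m(A'_{/L})$, where flat cohomology is used in positive characteristic. It is a product of finitely generated $\mathbb Z_p$-modules, one for each prime $p$. It is also an extension of the Tate module $T\text{Ш}(A'_{/L})$ by $A'(L)\otimes\hat{\mathbb Z}$. Putting $\Delta(L)=(T\text{Ш}(A'_{/L}))^*$, we get an exact sequence of torsion groups
$$0\to\Delta(L)\to\mathfrak S(L)^*\to A'(L)^*\to0.\tag{10}$$
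Since $A$ and $A'$ are isogenous, $\Delta(L)(p)=0$ if and only if $\text{Ш}(A_{/L})(p)$ is finite.

We use the following four known results. None of them requires a finiteness assumption.

**(F1)** The sum of the pairings (9) identifies the cokernel of $H^1(L,A)\to\bigoplus_uH^1(L_u,A)$ with $\mathfrak S(L)^*$. This is the Main Theorem of [6].

**(F2)** The map $H^q(L,A)\to\bigoplus_uH^q(L_u,A)$ is bijective for $q\ge2$. For number fields, see Corollary I.6.24 and Theorem I.6.26(c) of [9]. For function fields both sides vanish. When $q=2$, see §3 of [7] and Theorem III.7.8 of [9]. When $q>2$, the fields involved have strict cohomological dimension $2$.

**(F3)** We have $H^1(L,\bar C)=0$, and the sum of the local invariants induces an isomorphism $\operatorname{inv}_L:H^2(L,\bar C)\to\mathbb Q/\mathbb Z$. For every $G_L$-lattice $\Lambda$ and every $q\ge3$, we have $H^q(L,\operatorname{Hom}(\Lambda,\bar C))=0$. See [13] and Theorem I.1.8(a) of [9].

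**(F4)** (Tate-Nakayama duality.) For every $G$-lattice $\Lambda$ and every $i\in\mathbb Z$, the cup product
$$\hat H^i(G,\operatorname{Hom}(\Lambda,C_K))\times\hat H^{2-i}(G,\Lambda)\to H^2(G,C_K)\subset\mathbb Q/\mathbb Z$$
is a perfect pairing of finite groups. See Theorem 3.1.5 of [10].

**Proposition 3.1.** *(i) For every semiabelian variety $V$ over $F$, there is a natural exact sequence*
$$0\to C_V(L)\to\bar C_V^{\,G_L}\to\text{Ш}(V_{/L})\to0.$$

*(ii) There is a canonical isomorphism $H^1(L,\bar C_A)\simeq\mathfrak S(L)^*$, under which a class $\xi$ takes the value $\operatorname{inv}_L(\partial_b\xi)$ at $b\in A'(L)$. For $q\ge2$ we have $H^q(L,\bar C_A)=0$.*

*Proof.* Take the cohomology sequence of (6) and use Proposition 2.2. This gives (i). For $V=A$, (F2) shows that $H^q(L,\bar C_A)=0$ for $q\ge2$, and that $H^1(L,\bar C_A)$ is the cokernel considered in (F1). If $\xi$ is the image of $(\xi_u)\in\bigoplus_uH^1(L_u,A)$, then $\partial_b\xi$ is the image of $(\partial_b\xi_u)\in\bigoplus_u\operatorname{Br}(L_u)$. Hence $\operatorname{inv}_L(\partial_b\xi)=\sum_u\operatorname{inv}_u(\partial_b\xi_u)$, which is the value of $\xi$ at $b$. □

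We next construct $B$. The following lemma is a standard case of the Cohen-Macaulay approximation of Auslander and Buchweitz.

**Lemma 3.2.** *A sequence (1) exists. Every $G$-homomorphism from a lattice $\Lambda_1$ to $A'(K)$ lifts to $\Lambda$.*

*Proof.* Take $0\to Y\to P\to A'(K)\to0$ with $P$ free of finite rank over $\mathbb Z[G]$. Write $\operatorname{Hom}(Y,\mathbb Z)$ as a quotient of such a free module and dualize. This gives $0\to Y\to Q\to Y_1\to0$ with $Q$ free and $Y_1$ a lattice. The pushout $\Lambda$ of $P\leftarrow Y\to Q$ is an extension of $Y_1$ by $P$, hence a lattice. It is also an extension of $A'(K)$ by $Q$. Finally, $\operatorname{Ext}^1_G(\Lambda_1,Q)=H^1(G,\operatorname{Hom}(\Lambda_1,Q))=0$. □

Fix (1), and let $T$ be the $F$-torus with character module $\Lambda$. Over $K$ there is a unique extension of $A$ by $T$ whose pushout along each $\lambda\in\Lambda$ is $B_b$, where $b$ is the image of $\lambda$ in $A'(K)$. It is isomorphic to its $G$-conjugates, because $\Lambda\to A'(K)$ is equivariant. It has no nontrivial automorphisms, because $\operatorname{Hom}(A,T)=0$. It therefore descends uniquely to an extension $0\to T\to B\to A\to0$ over $F$.

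By Lemma 2.3 we have an exact sequence of $G$-modules
$$0\to\operatorname{Hom}(\Lambda,C_K)\to C_B(K)\to C_A(K)\to0.\tag{11}$$
Using (F4) and the freeness of $Q$, we define $\theta^n$ to be the composite
$$\hat H^n(G,C_A(K))\xrightarrow{\ \partial\ }\hat H^{n+1}(G,\operatorname{Hom}(\Lambda,C_K))\simeq\hat H^{1-n}(G,\Lambda)^*\simeq\hat H^{1-n}(G,A'(K))^*.$$

**Lemma 3.3.** *The maps $\theta^n$ do not depend on the choice of (1). For $\xi\in H^1(G,C_A(K))$ and $b\in A'(F)$, we have $\theta^1(\xi)(b)=\operatorname{inv}_F(\partial_b\xi)$.*

*Proof.* Given a second choice $\Lambda_1$, Lemma 3.2 provides a map $\Lambda_1\to\Lambda$ over $A'(K)$. It induces a morphism of extensions $B\to B_1$. The first claim follows from the naturality of connecting maps and cup products.

For the second claim, lift $b$ to $\lambda\in\Lambda^G$, which is possible since $H^1(G,Q)=0$. Cup product with $\lambda$ is the map induced by the character $\lambda:T\to\mathbb G_m$. The pushout of $B$ along this character is $B_b$. □

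The next result is the key step. It says that passing from $A$ to $B$ removes the Mordell-Weil group from the cohomology of the adele classes.

**Proposition 3.4.** *There are isomorphisms of $G$-modules*
$$\text{Ш}(B_{/K})\simeq\text{Ш}(A_{/K}),\qquad H^1(K,\bar C_B)\simeq\Delta(K),\qquad H^2(K,\bar C_B)\simeq Q^*.$$
*Moreover $H^q(L,\bar C_B)=0$ for all $L$ and all $q\ge3$.*

*Proof.* Since $K$ splits $T$, Hilbert's Theorem 90 gives an exact sequence
$$0\to H^1(K,B)\to H^1(K,A)\to\operatorname{Hom}(\Lambda,\operatorname{Br}(K)),$$
and likewise over every completion of $K$. The group $\operatorname{Br}(K)$ injects into the sum of the local Brauer groups. So each class in $\text{Ш}(A_{/K})$ has a unique lift to $H^1(K,B)$. This lift is locally trivial, by the local sequences. The first isomorphism follows.

Now take the cohomology of $0\to\operatorname{Hom}(\Lambda,\bar C)\to\bar C_B\to\bar C_A\to0$. By (F3) and Proposition 3.1(ii), we obtain the asserted vanishing and an exact sequence of $G$-modules
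$$0\to H^1(K,\bar C_B)\to\mathfrak S(K)^*\xrightarrow{\ d\ }\Lambda^*\to H^2(K,\bar C_B)\to0.$$
Let $\lambda\in\Lambda$ have image $b\in A'(K)$. Pushing out along $\lambda$ gives $(d\xi)(\lambda)=\operatorname{inv}_K(\partial_b\xi)=\xi(b)$. Thus $d$ is the composite
$$\mathfrak S(K)^*\twoheadrightarrow A'(K)^*\hookrightarrow\Lambda^*.$$
Its kernel is $\Delta(K)$ by (10), and its cokernel is $Q^*$ by (1). □

**Lemma 3.5.** *Let $M$ be a discrete $G_F$-module. Suppose that $H^q(L,M)=0$ whenever $q\ge3$ and $F\subset L\subset K$, and that the $G$-module $H^2(K,M)$ is cohomologically trivial. Then, for all subgroups $H\subset G$ and all $n\in\mathbb Z$,*
$$\hat H^n(H,M^{G_K})\simeq\hat H^{n-2}(H,H^1(K,M)).$$

*Proof.* Let $M\to I^\bullet$ be an injective resolution, and put $J^\bullet=(I^\bullet)^{G_K}$. Each $J^q$ is an injective $G$-module, hence cohomologically trivial. The complex $(J^\bullet)^H$ computes $H^\bullet(K^H,M)$. Let $Z^q\subset J^q$ be the module of cocycles.

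By hypothesis, $0\to Z^2\to J^2\to J^3\to\cdots$ is exact. Therefore $H^i(H,Z^2)=H^{i+2}(K^H,M)=0$ for all $i\ge1$ and all $H$, so $Z^2$ is cohomologically trivial. In the exact sequence
$$0\to Z^1\to J^1\to Z^2\to H^2(K,M)\to0,$$
the last three modules are cohomologically trivial, and hence so is $Z^1$. The required isomorphism is the double connecting map of
$$0\to M^{G_K}\to J^0\to Z^1\to H^1(K,M)\to0.\qquad\square\tag{12}$$

## 4. The main result

Put $D=\bar C_A^{\,G_K}$ and $X=\bar C_B^{\,G_K}$. Propositions 3.1(i) and 3.4 give a commutative diagram of $G$-modules with exact rows
$$\begin{array}{ccccccccc}0&\to&C_B(K)&\to&X&\to&\text{Ш}(A_{/K})&\to&0\\&&\downarrow&&\downarrow&&\|&&\\0&\to&C_A(K)&\to&D&\to&\text{Ш}(A_{/K})&\to&0.\end{array}\tag{13}$$

**Theorem 4.1.** *With no finiteness assumption, for all subgroups $H\subset G$ and all $n\in\mathbb Z$,*
$$\hat H^n(H,X)\simeq\hat H^{n-2}(H,\Delta(K))\quad\text{and}\quad\hat H^n(H,D)\simeq\hat H^{1-n}(H,\mathfrak S(K))^*.$$
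*In particular, part (iii) of the Main Theorem holds.*

*Proof.* The module $Q^*$ is coinduced. So by Proposition 3.4, Lemma 3.5 applies to $\bar C_B$ and gives the first isomorphism.

By Proposition 3.1(ii), the lemma also applies to $\bar C_A$, and gives $\hat H^n(H,D)\simeq\hat H^{n-2}(H,\mathfrak S(K)^*)$. By (5) and Pontryagin duality, the dual of this group is $\hat H^{1-n}(H,\mathfrak S(K))$, which is finite. This proves the second isomorphism. Part (iii) is now the cohomology sequence of the bottom row of (13). □

**Theorem 4.2.** *Suppose that $\text{Ш}(A_{/K})(p)$ is finite for every $p\mid\#G$. Then $X$ is cohomologically trivial, and there is a long exact sequence*
$$\cdots\to\hat H^n(G,C_A(K))\xrightarrow{\theta^n}\hat H^{1-n}(G,A'(K))^*\to\hat H^n(G,\text{Ш}(A_{/K}))\to\hat H^{n+1}(G,C_A(K))\xrightarrow{\theta^{n+1}}\cdots.$$
*Moreover (3) and (4) hold.*

*Proof.* By hypothesis, multiplication by $\#G$ is bijective on $\Delta(K)$. Theorem 4.1 then shows that $X$ is cohomologically trivial, and the top row of (13) gives (3). Substituting (3) into the cohomology sequence of (11) gives the long exact sequence. It follows that
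$$\#\hat H^n(G,\text{Ш}(A_{/K}))=\frac{\#\hat H^{1-n}(G,A'(K))}{R_n}\cdot\frac{\#\hat H^{n+1}(G,C_A(K))}{R_{n+1}}.$$
By (8), this is (4). □

We turn to the restriction map $\operatorname{Res}:\text{Ш}(A_{/F})\to\text{Ш}(A_{/K})^G$. Let $\iota_K$ be the composite
$$H^1(G,C_A(K))\to H^1(G,D)\overset{\inf}{\hookrightarrow}H^1(F,\bar C_A)=\mathfrak S(F)^*.$$

**Theorem 4.3.** *With no finiteness assumption, there is an exact sequence*
$$0\to\mathcal K^1\to\text{Ш}(A_{/F})\xrightarrow{\operatorname{Res}}\text{Ш}(A_{/K})^G\to\ker\theta^1\to\operatorname{im}(\iota_K)\cap\Delta(F)\to0.$$
*If $\text{Ш}(A_{/F})(p)$ is finite for every $p\mid\#G$, then $\operatorname{coker}(\operatorname{Res})\simeq\ker\theta^1$. In particular, part (i) of the Main Theorem holds.*

*Proof.* The bottom row of (13) gives an exact sequence
$$0\to C_A(K)^G\to D^G\to\text{Ш}(A_{/K})^G\to\ker\iota_K\to0.$$
By Proposition 3.1(i), $D^G/C_A(F)=\text{Ш}(A_{/F})$, and the induced map to $\text{Ш}(A_{/K})^G$ is Res. Hence
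$$\ker(\operatorname{Res})\simeq C_A(K)^G/C_A(F)\simeq\mathcal K^1,\qquad\operatorname{coker}(\operatorname{Res})\simeq\ker\iota_K.$$
Connecting maps commute with inflation. So Proposition 3.1(ii) and Lemma 3.3 give $\iota_K(\xi)(b)=\theta^1(\xi)(b)$ for all $b\in A'(F)$. By (10), this means that $\ker\theta^1=\iota_K^{-1}(\Delta(F))$. The exact sequence follows.

The image of $\iota_K$ is killed by $\#G$. Under the finiteness hypothesis it therefore meets $\Delta(F)$ trivially. In that case
$$\frac{\#\operatorname{coker}(\operatorname{Res})}{\#\ker(\operatorname{Res})}=\frac{\#H^1(G,C_A(K))}{R_1\cdot\#\mathcal K^1},$$
which by (8) is the right side of (2). □

This completes the proof of the Main Theorem. Since Res always has finite kernel and cokernel, we may read the left side of (2) as $\#\operatorname{coker}(\operatorname{Res})/\#\ker(\operatorname{Res})$, whether or not $\text{Ш}(A_{/F})$ is finite.

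**Theorem 4.4.** *Fix $A$, $F$ and a prime $p$. The two sides of (2) have the same $p$-part for every finite Galois extension $K/F$ if and only if $\text{Ш}(A_{/F})(p)$ is finite.*

*Proof.* By Theorem 4.3, the right side of (2) is the left side multiplied by $\#(\operatorname{im}(\iota_K)\cap\Delta(F))$. Also
$$H^1(F,\bar C_A)=\varinjlim_KH^1(\operatorname{Gal}(K/F),C_A(K)),$$
so every element of $\Delta(F)$ lies in the image of some $\iota_K$. The extra factors are therefore all prime to $p$ exactly when $\Delta(F)(p)=0$. □

The same obstruction applies to part (ii). If the connecting map (3) is surjective for $n=0$, then $\text{Ш}(A_{/K})^G$ maps onto $\ker\theta^1$ by (11) and (13), and so (2) holds.

The right side of (3) can be computed from finitely many primes. Let $\Sigma\supset S$ be a nonempty finite set of primes of $F$ such that the ring $\mathcal O_{K,\Sigma}$ of $\Sigma$-integers of $K$ is principal. The points of $A'(K)$ extend over $\mathcal O_{K,\Sigma}$, and this ring is étale over $\mathcal O_{F,\Sigma}$. So the construction of $B$ yields a semiabelian scheme $\mathcal B$ over $\mathcal O_{F,\Sigma}$. The group $\mathcal B(\mathcal O_{K,\Sigma})$ is finitely generated, being an extension of $A(K)$ by $\operatorname{Hom}(\Lambda,\mathcal O_{K,\Sigma}^\times)$.

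**Proposition 4.5.** *Let $\Sigma_K$ be the set of all primes of $K$ above $\Sigma$. For every $n\in\mathbb Z$,*
$$\hat H^n(G,C_B(K))\simeq\hat H^n\Big(G,\ \Big(\prod_{u\in\Sigma_K}B(K_u)\Big)\Big/\mathcal B(\mathcal O_{K,\Sigma})\Big).$$

*Proof.* Put $U=\prod_{u\notin\Sigma_K}\mathcal B(\mathcal O_u)$ and $W=U\times\prod_{u\in\Sigma_K}B(K_u)$. For $u\notin\Sigma_K$ we have $B(K_u)=T(K_u)+\mathcal B(\mathcal O_u)$. Since $K$ splits $T$ and $\mathcal O_{K,\Sigma}$ is principal, it follows that $B(\mathbf A_K)=T(K)+W$. Hence $C_B(K)=W/\mathcal B(\mathcal O_{K,\Sigma})$. This is an extension of the module in the statement by $U$, and $U$ is cohomologically trivial by Lemma 2.1(ii). □

We can now identify the transgression factor of [15] and [5]. Let $\mathcal K'^{\,0}$ be the analogue of $\mathcal K^0$ for $A'$. It is the group of points of $A'(F)$ that are everywhere local norms, modulo global norms.

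Under the pairing (9), restriction is dual to the norm (Lemma 3.4 of [5]). So $H^1(G_w,A(K_w))$ is dual to $\hat H^0(G_w,A'(K_w))$. By Lemma 3.3, the composite
$$\bigoplus_{v\in S}H^1(G_w,A(K_w))\to H^1(G,C_A(K))\xrightarrow{\theta^1}\hat H^0(G,A'(K))^*$$
is then dual to the localization map. Its image is therefore the annihilator of $\mathcal K'^{\,0}$. By (7), $\theta^1$ induces a homomorphism
$$h:\mathcal K^2\to(\mathcal K'^{\,0})^*,$$
whose kernel is the image of $\ker\theta^1$ in $\mathcal K^2$.

**Corollary 4.6.** *If $\text{Ш}(A_{/F})$ is finite, then $\operatorname{trans}(\text{Ш}(A_{/K})^G)=\ker h$, and*
$$\frac{\#\text{Ш}(A_{/K})^G}{\#\text{Ш}(A_{/F})}=\frac{\#\ker h\cdot\#\mathcal K'^{\,0}}{\#\hat H^0(G,A'(K))\cdot\#H^1(G,A(K))}\prod_{v\in S}\#H^1(G_w,A(K_w)).$$

*Proof.* The discussion above shows that $R_1=\#\operatorname{im}h\cdot[\hat H^0(G,A'(K)):\mathcal K'^{\,0}]$. So the formula follows from (2).

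The sequence (12) is exact for every $M$. For $M=A(\bar F)$, its double connecting map is the transgression, up to sign. Mapping (6) to an injective resolution of $A(\bar F)$, we get a morphism from
$$0\to A(K)\to A(\mathbf A_K)\to D\to\text{Ш}(A_{/K})\to0$$
to (12). Hence on $\text{Ш}(A_{/K})^G$ the transgression is, up to sign, the composite
$$\text{Ш}(A_{/K})^G\to H^1(G,C_A(K))\to H^2(G,A(K)).$$
The first arrow has image $\ker\theta^1$, by Theorem 4.3. □

*Proof of the Corollary of §1.* Assume that $\text{Ш}(A_{/K})(p)$ is finite. The modules $A(K)\otimes\mathbb Z_p$ and $A'(K)\otimes\mathbb Z_p$ are torsion-free. By the rank hypothesis, $G$ acts trivially on both. The second is the pro-$p$ part of $\mathfrak S(K)$, so $\hat H^{-1}(G,\mathfrak S(K))(p)=0$. Part (iii) of the Main Theorem and (7) now give surjections
$$H^1(G,\text{Ш}(A_{/K}))(p)\twoheadrightarrow H^2(G,C_A(K))(p)\twoheadrightarrow\mathcal K^3(p).$$
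Choose a map $\mathbb Z^r\to A(F)$ that induces an isomorphism $\mathbb Z_p^r\simeq A(K)\otimes\mathbb Z_p$. It embeds into $\mathcal K^3$ the direct sum of $r$ copies of the $p$-part of
$$\ker\Big(H^3(G,\mathbb Z)\to\prod_vH^3(G_w,\mathbb Z)\Big).$$
This kernel is dual to $\kappa$, by Tate's theorem (§11.4 of [13]). □

## 5. Cyclic extensions

Let $G$ be cyclic, and let $a\in A(F)$ and $b\in A'(F)$ be everywhere local norms. Choose $P\in A(\mathbf A_K)$ with $N_{K/F}P=a$, and choose lifts $\tilde P\in B_b(\mathbf A_K)$ and $\tilde a\in B_b(F)$. Then $t=N_{K/F}\tilde P-\tilde a$ is an idele of $F$. Let $\langle a,b\rangle\in G$ be its Artin symbol.

**Proposition 5.1.** *This construction defines a bilinear pairing $\mathcal K^0\times\mathcal K'^{\,0}\to G$ whose left kernel is isomorphic to $\ker h$.*

*Proof.* The point $P$ defines a class in $\hat H^{-1}(G,C_A(K))$. Its image in $\mathcal K^0$ is the class of $a$, and its image under $\partial_b$ is the class of $t$ in $\hat H^0(G,C_K)$.

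Let $\chi:G\to\mathbb Q/\mathbb Z$ be a faithful character. Cup product with $\delta\chi\in H^2(G,\mathbb Z)$ gives isomorphisms $\hat H^n\simeq\hat H^{n+2}$ that commute with connecting maps. In particular it gives $\mathcal K^0\simeq\mathcal K^2$. By Lemma 3.3,
$$h(a\cup\delta\chi)(b)=\operatorname{inv}_F(t\cup\delta\chi)=\chi(\langle a,b\rangle).$$
Both assertions follow. □

**Example 5.2.** Let $E$ be the curve $y^2=x^3-x$ over $\mathbb Q$, for which $\text{Ш}(E_{/\mathbb Q})=0$ by [11]. Let $\ell\equiv1\pmod8$ be a prime that is not a congruent number, and let $K=\mathbb Q(\sqrt\ell)$.

Both $E$ and its twist by $\ell$ have Mordell-Weil group $(\mathbb Z/2)^2$. So $E(K)$ is a finite $2$-group. Since $\mathbb Q(E[2^\infty])$ is unramified at $\ell$, we get $E(K)=E[2]$.

The primes $2$ and $\infty$ split in $K$. At $w\mid\ell$ the kernel of reduction is a pro-$\ell$ group, so $\hat H^n(G,E(K_w))=\hat H^n(G,E(\mathbb F_\ell))$, with trivial action on the right. Also $E[4]\subset E(\mathbb F_\ell)$, because $\mathbb Q(E[4])=\mathbb Q(\zeta_8)$. Hence for every such $\ell$, the localization map in (7) is a map $(\mathbb Z/2)^2\to(\mathbb Z/2)^2$ that is bijective for odd $n$ and zero for even $n$. By Corollary 4.6 and Proposition 5.1, $\#\text{Ш}(E_{/K})^G$ is the order of the left kernel of $\langle\ ,\ \rangle$ on $E[2]$.

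To compute the pairing, let $a,b\in E[2]$ be nonzero. Over $\mathbb Z[1/2]$, the group $B_b$ is the generalized Jacobian of $E$ with modulus $(b)+(O)$. Use the local parameters $y$ at $b$ and $x/y$ at $O$. With these, every divisor $\mathfrak d$ of degree zero defines a point $[\mathfrak d]$ of $B_b$. For a function $f$, the point $[\operatorname{div}f]\in\mathbb G_m$ is, up to inversion, the ratio of the leading coefficients of $f$ at $b$ and at $O$.

Take $\tilde a=[(O)-(a)]$, which is integral at all odd primes, and take $\tilde P$ integral there too. Then only $\ell$ contributes to the Artin symbol of $t$, and $\langle a,b\rangle$ is the Legendre symbol of $t_\ell$. Let $P_0\in E(\mathbb F_\ell)$ be the reduction of $P_w$, so that $2P_0=a$. Up to squares, $t_\ell$ reduces to
$$2[(P_0)-(O)]-\tilde a=[\operatorname{div}f],\qquad f=y-\mu\,(x-x(a)),$$
where $f=0$ is the tangent line at $P_0$.

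The leading coefficient of $f$ at $O$ is $1$. At $b$ it is $1$ if $b=a$, and $\mu\,(x(a)-x(b))$ otherwise. Thus the pairing is alternating. For $a=(0,0)$ and $b=(-1,0)$, its value is the Legendre symbol of $\mu$. In this case tangency means that $x^2-\mu^2x-1$ has a double root. So $\mu^4=-4$, and $\mu=\pm1\pm i$ with $i^2=-1$ in $\mathbb F_\ell$. As $i$ is a square modulo $\ell$, we conclude that
$$\#\text{Ш}(E_{/K})^G=\begin{cases}4&\text{if }1+i\text{ is a square modulo }\ell,\\1&\text{otherwise.}\end{cases}$$

By Tunnell's criterion [14], neither $17$ nor $113$ is a congruent number. For $\ell=17$ we may take $1+i=5$, which is not a square. For $\ell=113$ we may take $1+i=16$. So the two orders are $1$ and $4$, although the cohomology groups of the global and local points, and the localization maps between them, are the same in both cases.
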